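\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\pf}{\mathop{\rm Pf}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Refined Littlewood identities and the six-vertex model with a general boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betea, Wheeler and Zinn-Justin expressed a refined Littlewood sum of Hall--Littlewood polynomials as a Pfaffian, associated with one particular boundary of the six-vertex model. We extend their identity to the general integrable boundary. Our version holds for inhomogeneous spin Hall--Littlewood functions, allows a bound on the largest part, and has two refining parameters at each end of the range of parts. At Macdonald level, we extend a theorem of Rains to the general boundary and prove a Pfaffian refinement of Kawanaka's identity.
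\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the main result of Betea, Wheeler and Zinn-Justin \cite{bwz}. For even $N$, it states that
\begin{equation}\label{BWZ}
\sum_{\lambda'\ {\rm even}}\prod_{j=1}^{m_0(\lambda)/2}(1-ut^{2j-2})\,b^{\rm el}_\lambda(t)P_\lambda(x;t)
=\prod_{i<j}\frac{1-tx_ix_j}{x_i-x_j}\,
\pf\left[\frac{(x_i-x_j)(1-u+(u-t)x_ix_j)}{(1-x_ix_j)(1-tx_ix_j)}\right],
\end{equation}
where $P_\lambda(x;t)$ is a Hall--Littlewood polynomial in $x=(x_1,\dots,x_N)$. At $u=t$ the right hand side is Kuperberg's partition function for off-diagonally symmetric alternating sign matrices \cite{kup}. An extension to Macdonald polynomials was conjectured in \cite{bwz} and proved by Rains \cite{rai}:
\begin{equation}\label{Rains}
\sum_{\lambda'\ {\rm even}}\prod_{i=1}^{N/2}(1-uq^{\lambda_{2i}}t^{N-2i})\,b^{\rm el}_\lambda(q,t)P_\lambda(x;q,t)
=\prod_{i<j}\frac{(qtx_ix_j;q)_\infty}{(qx_ix_j;q)_\infty}\times\big(\text{right hand side of \eqref{BWZ}}\big).
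\end{equation}
In another direction, Gavrilova \cite{gav} lifted \eqref{BWZ} to the spin Hall--Littlewood functions of \cite{bp}, using the lattice method of \cite{wz}.

All of these results concern a single boundary of the six-vertex model. Up to normalization, the general solution of the reflection equation has two free parameters, and its partition function on a triangle is again a Pfaffian \cite{bfk,ggmw}. Fischer and Gangl \cite{fg} recently found a refined spin identity for one more boundary. For the general boundary, unrefined identities are due to Warnaar \cite{war}, to Rains and Warnaar \cite{rw} in bounded form, and to Chen and Ding \cite{cd} and Gavrilova and Korotkikh \cite{gk} for stable spin Hall--Littlewood functions. He \cite{he} studied the length of $\lambda$ under Warnaar's weights by means of Fredholm Pfaffians.

We prove three results. The first, Theorem \ref{spin}, is a refined and bounded Littlewood identity for the general boundary and arbitrary spin parameters. It contains \eqref{BWZ}, the identities of \cite{gav,fg}, and the general-boundary sums just listed. Its refinement is the most general possible: no other weight depending on $m_0(\lambda)$ keeps the Pfaffian form (Corollary \ref{optimal}).

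The second, Theorem \ref{mac-general}, extends \eqref{Rains} to the general boundary, which enters through a shift of the alphabet. It is deduced from \eqref{Rains} and Theorem \ref{spin}.

The third, Theorem \ref{kawanaka}, refines Kawanaka's identity for Macdonald polynomials and needs no such shift. Its left hand side belongs to the family of sums arising from the Kawanaka kernel of \cite[Section 7]{rai}, but we know of no earlier Pfaffian evaluation of it for generic $q$. Proposition \ref{rigid} shows that its direct analogue fails for the other boundaries. We do not obtain an identity containing $q$ and the spin parameters simultaneously.

Section \ref{sec:pf} introduces the Pfaffian and its Izergin--Korepin properties. Section \ref{sec:spin} treats spin Hall--Littlewood functions, and Section \ref{sec:mac} Macdonald polynomials.

We follow the notation of \cite{mac}. The multiplicity of $k$ in $\lambda$ is $m_k(\lambda)$, and $m_0(\lambda)=N-\ell(\lambda)$. The weight $b^{\rm el}_\lambda(q,t)$ is the product of $(1-q^{\rm arm}t^{{\rm leg}+1})/(1-q^{{\rm arm}+1}t^{\rm leg})$ over the boxes of even leg-length, and $b^{\rm el}_\lambda(t)$ is its value at $q=0$. We write $\bar x=1/x$, $x_S=(x_i)_{i\in S}$, and
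\[
\zeta(x,y)=\frac{x-ty}{x-y}.
\]
A \emph{family} is a sequence $F=(F_N)_{N\geq0}$ of symmetric rational functions $F_N(x_1,\dots,x_N)$. For a function $f$ of one variable, $fF$ denotes the family $\prod_if(x_i)F_N$. Parameters are generic unless specified.

\section{The Pfaffian for a general boundary}\label{sec:pf}

\subsection{Definition}

Fix boundary parameters $a,b,c$, a spin parameter $s$, and refining parameters $v,w$. Put
\begin{gather*}
g(x)=\frac{(1-sx)(a+bx)}{1-x^2},\qquad g^*(x)=\frac{(1-sx)(b+ax)}{1-x^2},\\
A(x,y)=(x-y)\left[\frac{g(x)g(y)}{1-xy}+\frac{c(1-t)(1-sx)(1-sy)}{(1-xy)(1-txy)}+\frac{w}{1-txy}\right]+v\big(g^*(x)-g^*(y)\big),
\end{gather*}
and define a family $Z=Z(s;a,b,c;v,w)$ by
\begin{equation}\label{Z}
Z_N=\prod_{1\leq i<j\leq N}\frac{1-tx_ix_j}{x_i-x_j}\ \pf\big[A(x_i,x_j)\big].
\end{equation}
For odd $N$ the matrix is bordered by a last column with entries $g(x_i)+v$. Thus $Z_0=1$ and $Z_1=g(x_1)+v$.

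Let $K=Z(0;a,b,c;0,0)$ and $K^*=Z(0;b,a,c;0,0)$. Up to normalization, these are the triangular partition functions of \cite{bfk,ggmw}. Note that $Z=(1-sx)K$ when $v=w=0$.

The weights in our sums will be the numbers $H_m=H_m(s;a,b,c;v,w)$ defined by $H_0=1$, $H_1=a+bs+v$ and
\begin{equation}\label{H}
H_{m+1}=(a+bst^m)H_m+\big[c(1-t^m)(1-s^2t^{m-1})+wt^{m-1}\big]H_{m-1},\qquad m\geq1.
\end{equation}
For $v=w=0$ they are Al-Salam--Chihara polynomials, as in \cite{gk}.

\subsection{Izergin--Korepin properties}

Let $R(x)=R(\bar x)$ be a rational function and let $R_{1},R_{-1}$ be constants. We say that a family $F$ has \emph{type} $(R,R_{\pm1})$ if it has the following properties:
\begin{enumerate}[label=\bf\arabic*.]
\item $\prod_i(1-x_i^2)\prod_{i<j}(1-x_ix_j)F_N$ is a polynomial, and $F_N$ is bounded as any $x_i\to\infty$.
\item $\displaystyle\lim_{y\to\bar x}(1-xy)F_N(x_1,\dots,x_{N-2},x,y)=R(x)\prod_{j\leq N-2}\zeta(x,x_j)\zeta(\bar x,x_j)\,F_{N-2}$.
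\item $\displaystyle\lim_{x_N\to\epsilon}(1-\epsilon x_N)F_N=R_\epsilon\prod_{j\leq N-1}\zeta(\epsilon,x_j)\,F_{N-1}$ for $\epsilon=\pm1$.
\end{enumerate}

\begin{lem}\label{types}
Let $F$ have type $(R,R_{\pm1})$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $G$ has the same type and $F_n=G_n$ for $n<N$, then $F_N-G_N$ is constant.
\item If $R(z)=0$ and $z\neq0,\pm1$, then the family $F_{N+1}(x_1,\dots,x_N,z)$ has type
\[
\big(R(x)\zeta(x,z)\zeta(\bar x,z),\ R_{\pm1}\zeta(\pm1,z)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the difference has no poles and is bounded in each variable. In (ii), the possible pole at $x_i=\bar z$ has residue proportional to $R(z)=0$, and the other properties are inherited.
\end{proof}

\begin{lem}\label{Zprops}
The families $Z$, $(1-sx)K$ and $(x-s)K^*$ all have the type
\begin{equation}\label{type}
R(x)=(1-t)\big[g(x)g(\bar x)+c(1-sx)(1-s\bar x)\big],\qquad R_\epsilon=\tfrac12(1-\epsilon s)(a+\epsilon b).
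\end{equation}
In addition,
\begin{equation}\label{other}
Z_N\big(x_1,\dots,x_{N-2},x,\bar x/t\big)=t^{N-2}\big[w-ct(1-sx)(1-s\bar x/t)\big]Z_{N-2}.
\end{equation}
\end{lem}

\begin{proof}
Each variable occurs in exactly one entry in each term of the Pfaffian, and the entries are bounded at infinity. The poles at $tx_ix_j=1$ cancel against the prefactor, and those at $x_i=x_j$ cancel by antisymmetry. This gives property {\bf 1} for $Z$.

When $x_{N-1}x_N$ tends to $1$ or $1/t$, only the entry $A(x_{N-1},x_N)$ is singular, and its cofactor is the Pfaffian in $Z_{N-2}$. For each $j\leq N-2$ the prefactor contributes $\zeta(x,x_j)\zeta(\bar x,x_j)$ in the first case and $t$ in the second. This gives property {\bf 2} and \eqref{other}.

As $x_N\to\epsilon$, we have
\[
(1-\epsilon x_N)A(x_j,x_N)\to-\epsilon R_\epsilon\big(g(x_j)+v\big),
\]
while the prefactor contributes $(-\epsilon)^{N-1}\prod_j\zeta(\epsilon,x_j)$. For even $N$, column $N$ therefore becomes a multiple of the border in $Z_{N-1}$. For odd $N$, adding $\epsilon R_\epsilon$ times the border to row and column $N$ leaves only the entry $R_\epsilon$ in position $(N,N+1)$. Property {\bf 3} follows in both cases.

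The family $(1-sx)K$ is a special case of $Z$. For $(x-s)K^*$, observe that $K^*_N=O(1/x_i)$ at infinity, that $R$ is symmetric in $a,b$, and that $(\epsilon-s)(b+\epsilon a)=(1-\epsilon s)(a+\epsilon b)$.
\end{proof}

\subsection{Geometric specialization}

\begin{lem}\label{geom}
We have $Z_m(s,ts,\dots,t^{m-1}s)=H_m$ for all $m\geq0$.
\end{lem}

\begin{proof}
The cases $m=0,1$ are clear, and direct substitution gives
\begin{equation}\label{two}
Z_2(s,ts)=(a+bts)Z_1(s)+c(1-t)(1-s^2)+w.
\end{equation}
Fix $m\geq1$, put $s'=t^{m-1}s$, and let
\[
G_n=Z_{n+m-1}(x_1,\dots,x_n,s,ts,\dots,t^{m-2}s).
\]
Since $R(s)=0$, repeated use of Lemma \ref{types}(ii) shows that $G$ has the type \eqref{type} with $s$ replaced by $s'$. By induction $G_0=H_{m-1}\neq0$. By Lemma \ref{types}(i) we can choose $v'$, and then $w'$, so that $G_n=G_0Z_n(s';a,b,c;v',w')$ for $n=1,2$.

Now evaluate $G_2(x,\bar x/t)$ by \eqref{other} in two ways. Comparing constant terms in $x$ gives
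\[
w'-ct-cs'^2=t^{m-1}(w-ct-cs^2).
\]
With this value of $w'$, equation \eqref{two} for $G_2(s',ts')$ is exactly the recurrence \eqref{H}.
\end{proof}

\section{Refined Littlewood identity at spin Hall--Littlewood level}\label{sec:spin}

\subsection{The identity}

Given $s_0,s_1,\dots$, set
\[
\psi_k(x)=\prod_{j<k}\frac{x-s_j}{1-s_jx},\qquad\varphi_k(x)=\frac{\psi_k(x)}{1-s_kx},\qquad
\mathsf P_\lambda(x)=\sum_{\mu}\ \prod_{i=1}^N\varphi_{\mu_i}(x_i)\prod_{\mu_i>\mu_j}\zeta(x_i,x_j),
\]
where $\mu$ runs over the distinct rearrangements of $(\lambda_1,\dots,\lambda_N)$. The spin Hall--Littlewood function of \cite{gav,fg} is $\prod_{k\geq0}(t;t)_{m_k(\lambda)}\mathsf P_\lambda$. When all $s_k=0$ we have $\mathsf P_\lambda=P_\lambda(x;t)$.

Let $(a_k,b_k)$ be $(a,b)$ for even $k$ and $(b,a)$ for odd $k$, and write
\[
h_k(m)=H_m(s_k;a_k,b_k,c;v_k,w_k),\qquad Z^{(k)}=Z(s_k;a_k,b_k,c;v_k,w_k).
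\]

\begin{thm}\label{spin}
Let $M\geq1$. Let $v_0,w_0,v_M,w_M$ be arbitrary, and let $v_k=w_k=0$ for $0<k<M$. Then for every $N$,
\begin{equation}\label{bounded}
\sum_{\lambda:\,\lambda_1\leq M}\ \prod_{k=0}^Mh_k(m_k(\lambda))\,\mathsf P_\lambda(x)
=\sum_{S\subseteq[N]}\ \prod_{\substack{i\in S\\ j\notin S}}\zeta(x_i,x_j)\prod_{i\in S}\varphi_M(x_i)\prod_{j\notin S}\varphi_0(x_j)\;Z^{(M)}(\bar x_S)\,Z^{(0)}(x_{S^c}).
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{spin}}

We use the associative shuffle product of Feigin--Odesskii type,
\[
(F*G)_N=\sum_{S\subseteq[N]}\ \prod_{i\in S,\,j\notin S}\zeta(x_i,x_j)\,F(x_S)\,G(x_{S^c}),
\]
which satisfies $f(F*G)=(fF)*(fG)$. Related recursions appear in \cite{fg}, and a different shuffle product is used in \cite{ggmw}. We regard a sequence of numbers as a family of constants, and write $\bar F(x)=F(\bar x)$.

\begin{lem}\label{key}
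If $h$ is a family of constants, then $F*h$ has the same type as $F$. Moreover,
\begin{equation}\label{keyeq}
Z=\big((x-s)K^*\big)*H,\qquad H=\bar Z*\big((1-sx)K\big).
\end{equation}
\end{lem}

\begin{proof}
Poles at $x_i=x_j$ cancel in any shuffle product, by symmetry, and $\zeta$ is bounded at infinity. The remaining poles of $F*h$ come from terms in which the variables concerned lie in $S$. In these terms the factors $\zeta(x_i,x_j)$ with $j\notin S$ complete the products in properties {\bf 2} and {\bf 3}. This proves the first claim.

Both sides of the first equation in \eqref{keyeq} therefore have the type \eqref{type}. By Lemma \ref{types}(i) and induction on $N$, it suffices to compare them at $x_i=t^{i-1}s$. There $\zeta(x_{i+1},x_i)=0$, so only initial segments $S$ contribute. The factor $x_1-s$ then removes every $S\neq\emptyset$. The right hand side is thus $H_N$, in agreement with Lemma \ref{geom}.

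In the second equation, $\bar Z$ and $(1-sx)K$ both contribute a pole at $xy=1$, where $x=x_{N-1}$ and $y=x_N$. Fix $S'\subseteq[N-2]$ and compare the terms $S=S'$ and $S=S'\cup\{N-1,N\}$. Since $\zeta(\bar x,\bar x_j)=\zeta(x_j,x)$, property {\bf 2} produces in both of them the factor
\[
R(x)\prod_{j\in S'}\zeta(x_j,x)\zeta(x_j,\bar x)\prod_{j\in[N-2]\setminus S'}\zeta(x,x_j)\zeta(\bar x,x_j).
\]
The signs are opposite, because $(1-xy)/(1-\bar x\bar y)\to-1$. Hence this pole cancels. The poles at $x_N=\pm1$ cancel in the same way, by property {\bf 3}.

The product $\bar Z*((1-sx)K)$ is also finite at $x_i=0$ and $x_i=\infty$, so each of its components is constant. At $x_i=1/(t^{i-1}s)$ only terms with $S^c$ an initial segment contribute, and the factor $1-sx_1$ forces $S^c=\emptyset$. The constant is therefore $H_N$, again by Lemma \ref{geom}.
\end{proof}

By the definition of $\mathsf P_\lambda$, the left hand side of \eqref{bounded} is a component of
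\[
(\varphi_Mh_M)*\cdots*(\varphi_1h_1)*(\varphi_0h_0).
\]
Let $K^{(k)}$ be $K$ for even $k$ and $K^*$ for odd $k$. Multiplying \eqref{keyeq} by $\varphi_k$ and $\varphi_M$ respectively, we obtain
\[
\big(\psi_{k+1}K^{(k+1)}\big)*(\varphi_kh_k)=\varphi_kZ^{(k)},\qquad
\varphi_Mh_M=\big(\varphi_M\bar Z^{(M)}\big)*\big(\psi_MK^{(M)}\big).
\]
For $0<k<M$ we have $\varphi_kZ^{(k)}=\psi_kK^{(k)}$. The product therefore telescopes to $(\varphi_M\bar Z^{(M)})*(\varphi_0Z^{(0)})$, which is the right hand side of \eqref{bounded}. \qed

\subsection{The unbounded identity}

\begin{cor}\label{unbounded}
Let $v_k=w_k=0$ for $k\geq1$. Suppose that the $s_k$ are bounded, that $x$ is generic, and that $|(x_i-s_k)/(1-s_kx_i)|\leq\delta<1$ for all $i,k$. Then
\begin{equation}\label{main}
\sum_{\lambda}\prod_{k\geq0}h_k(m_k(\lambda))\,\mathsf P_\lambda(x)=\prod_{i=1}^N\frac1{1-s_0x_i}\ Z_N(s_0;a,b,c;v_0,w_0).
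\end{equation}
\end{cor}

\begin{proof}
The identity $1-x^2=(1-sx)-x(x-s)$ shows that $1/(1-s_kx_i)$ is bounded in $k$. Hence $\varphi_k(x_i)=O(\delta^k)$. The weights are bounded, so the sum converges absolutely. As $M\to\infty$ in \eqref{bounded}, only the term $S=\emptyset$ survives.
\end{proof}

Apply \eqref{main} to the non-zero parts alone. For an arbitrary function $h$ this gives
\begin{equation}\label{anyh}
\prod_{i=1}^N(1-s_0x_i)\sum_\lambda h(m_0(\lambda))\prod_{k\geq1}h_k(m_k(\lambda))\,\mathsf P_\lambda(x)=\big(((x-s_0)K^*)*h\big)_N.
\end{equation}

\begin{cor}\label{optimal}
Let $h(0)=1$. The family \eqref{anyh} has the form \eqref{Z}, for some entry and border functions independent of $N$, if and only if $h(m)=H_m(s_0;a,b,c;v,w)$ for some $v,w$.
\end{cor}

\begin{proof}
Sufficiency is \eqref{main}. Conversely, choose $v,w$ so that $H_1=h(1)$ and $H_2=h(2)$. A family of the form \eqref{Z} is determined by its components $N=1,2$, so \eqref{anyh} equals $Z$. The map $h\mapsto((x-s_0)K^*)*h$ is unitriangular, whence $h=H$.
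\end{proof}

\subsection{Specializations}\label{sec:spec}

Write $t=\tau^2$. The recurrence \eqref{H} is easily solved in the following cases.
\begin{enumerate}[label=\bf\arabic*.]
\item For $a=b=v_0=0$, $c=1$ and $w_0=(1-\gamma)(t-s_0^2/\gamma)$, equation \eqref{main} is Gavrilova's identity \cite{gav}. Taking instead all $s_k=0$ and $w_0=t-u$ gives \eqref{BWZ}.

\item For $a=b=1+\tau$ and $c=-\tau$, the products $(-\gamma\tau;\tau)_m(-s/\gamma;\tau)_m$ solve \eqref{H} for suitable $v,w$. These are the weights of \cite[Theorem 1.2]{fg}. The weights $(-s;t)_m$ of \cite[Theorem 1.1]{fg} correspond to $a=b=1$, $c=0$.

\item Parametrize the boundary by
\begin{equation}\label{ab}
a=1+\alpha\beta,\qquad b=-\alpha-\beta,\qquad c=-\alpha\beta,
\end{equation}
and put
\[
\phi(x)=\frac{(1-\alpha x)(1-\beta x)}{1-x^2},\qquad\Phi_N=\prod_i\phi(x_i)\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}.
\]
The family $\Phi$ has the type \eqref{type} with $s=0$, for which $R(x)=(1-t)\phi(x)\phi(\bar x)$. For $s_0=0$, $v_0=c$ and $w_0=ct$ we have $h_0\equiv1$, so $Z^{(0)}=\Phi$ by Lemmas \ref{types}(i) and \ref{geom}. Then \eqref{main} is the product identity of \cite{war} and, up to normalization, its spin version in \cite{cd,gk}. If all $s_k=0$, $M$ is even and also $h_M\equiv1$, then \eqref{bounded} is the bounded Rogers--Szeg\H{o} identity of \cite{rw}.
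\end{enumerate}

\section{Identities at Macdonald level}\label{sec:mac}

In this section all $s_k=0$, and the boundary is parametrized by \eqref{ab}. We write $p_k$ for the power sums.

\subsection{Macdonald Littlewood identity with a general boundary}

Let $W(X)=\sum_{\lambda'\ {\rm even}}b^{\rm el}_\lambda(q,t)P_\lambda(X;q,t)$, so that
\[
W=\exp\sum_{k\geq1}\frac{1-t^k}{1-q^k}\,\frac{p_k^2-p_{2k}}{2k}.
\]
Define an alphabet $\rho$ and a series $\Theta$ by
\[
p_k(\rho)=\frac{1+(-1)^k-\alpha^k-\beta^k}{1-t^k},\qquad
\Theta(u)=\sum_{r\geq0}\theta_r(-u)^r,\qquad\theta_r=\prod_{i=1}^r\frac1{(t^i-1)(t^i-\alpha\beta)}.
\]

\begin{thm}\label{mac-general}
For every $N$,
\begin{equation}\label{macgen}
\sum_{\lambda'\ {\rm even}}\ \prod_{i\geq1}(1-uq^{\lambda_{2i}}t^{N-2i})\,b^{\rm el}_\lambda(q,t)P_\lambda(x+\rho;q,t)
=W(x+\rho)\,\Theta(u)\,\frac{Z_N(0;a,b,c;v,w)}{\Phi_N},
\end{equation}
where $v=\Theta(tu)/\Theta(u)-a$ and $w=ct-u$. Both sides are power series in $x$ and $u$, whose coefficients are formal Laurent series in $1/t$.
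\end{thm}

For $(\alpha,\beta)=(1,-1)$ we have $\rho=0$ and $\Theta(u)=\prod_{i\geq1}(1-ut^{-2i})$, so for even $N$ we recover \eqref{Rains}. The use of \eqref{Rains} to compare different values of $q$ on general alphabets follows \cite{bbcw}.

\begin{proof}
Let $F^r(x;\alpha,\beta)$ be the family \eqref{anyh} with $h(m)=t^{rm}$. It has the same type as $F^0=\Phi$. Since $t^{-rN}t^{rm_0(\lambda)}=t^{-r\ell(\lambda)}$, the functions $\theta_rt^{-rN}F^r_N/\Phi_N$ are stable in $N$. They define a symmetric power series $\mathcal E_r(X;\alpha,\beta)$.

Put $\hat e_r(\lambda)=e_r(q^{\lambda_2}t^{-2},q^{\lambda_4}t^{-4},\dots)$. At $q=0$ this equals $t^{-r\ell(\lambda)}\prod_{i\leq r}(t^{2i}-1)^{-1}$. Comparing \eqref{Rains} with \eqref{BWZ} therefore gives
\begin{equation}\label{qind}
\sum_{\lambda'\ {\rm even}}\hat e_r(\lambda)\,b^{\rm el}_\lambda(q,t)P_\lambda(X;q,t)=W(X)\,\mathcal E_r(X;1,-1).
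\end{equation}

We first determine the dependence on $\alpha,\beta$. As $R(\alpha)=0$, Lemma \ref{types}(ii) shows that $F^r_{N+1}(x,\alpha;\alpha,\beta)$ has the same type as $F^r_N(x;t\alpha,\beta)$. Its value at $x=0$ is
\[
t^{rN}\big(t^r+\phi(\alpha)-1\big)=t^{rN}(t^r-\alpha\beta).
\]
By Lemma \ref{types}(i), it therefore equals $(t^r-\alpha\beta)F^r_N(x;t\alpha,\beta)$. Replacing $\alpha$ by $t\alpha$ multiplies $\theta_r$ by $t^{-r}(t^r-\alpha\beta)/(1-\alpha\beta)$, so
\[
\mathcal E_r(X+\alpha;\alpha,\beta)=\mathcal E_r(X;t\alpha,\beta).
\]
Let $B$ be the alphabet with $p_k(B)=(\alpha^k+\beta^k)/(1-t^k)$. The power series $\mathcal E_r(X+B;\alpha,\beta)$ is then invariant under $\alpha\mapsto t\alpha$, and by symmetry under $\beta\mapsto t\beta$. Hence it does not depend on $\alpha,\beta$, and
\begin{equation}\label{shift}
\mathcal E_r(X;\alpha,\beta)=\mathcal E_r(X-B;0,0).
\end{equation}

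Next we check that $\alpha,\beta$ may be specialized in \eqref{shift}. Put $d_j=\prod_{i=0}^{j-1}(t^r-t^i)$, which vanishes for $j>r$. The sum of $\prod_{i\in S,k\notin S}\zeta(x_i,x_k)$ over $|S|=j$ is a $t$-binomial coefficient, so $(1)_{m\geq0}*d=(t^{rm})_{m\geq0}$. Thus $F^r=\Phi*d$, and
\[
\frac{F^r_N}{\Phi_N}=\sum_{|S^c|\leq r}d_{|S^c|}\prod_{i\in S,\,j\notin S}\zeta(x_i,x_j)\,\frac{\Phi(x_S)}{\Phi(x)}.
\]
Take $\alpha=\beta=0$ and $x=t^{-1/2}\xi$. The last ratio is then a power series in $\xi$ and $1/t$, and each term has at most $rN$ factors $\zeta$. So the degree $n$ part of $\mathcal E_r(X;0,0)$ has coefficients $O(t^{r^2+n/2})$ as $t\to\infty$. Since $p_k(B)=O(t^{-k})$, the right hand side of \eqref{shift} converges $1/t$-adically. Comparing \eqref{shift} with its case $(\alpha,\beta)=(1,-1)$ gives
\[
\mathcal E_r(X+\rho;1,-1)=\mathcal E_r(X;\alpha,\beta).
\]

We may also substitute $X=x+\rho$ in \eqref{qind}. Indeed, $b^{\rm el}_\lambda=O(t^{|\lambda|/2})$, while $\hat e_r(\lambda)$ and the coefficients of $P_\lambda(X;q,t)=P_\lambda(X;1/q,1/t)$ are $O(1)$. Multiply by $(-ut^N)^r$ and sum over $r$. The left hand side of \eqref{macgen} becomes $W(x+\rho)/\Phi_N$ times \eqref{anyh}, with $h(m)=\Theta(ut^m)$. Finally, the definition of $\theta_r$ gives
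\[
\Theta(tz)=a\,\Theta(z)+(c-z/t)\,\Theta(z/t).
\]
So $\Theta(ut^m)/\Theta(u)$ solves \eqref{H} with the stated $v,w$, and \eqref{main} completes the proof.
\end{proof}

\subsection{Refined Kawanaka identity}

Let $q=\sigma^2$ and $t=\tau^2$. Kawanaka's identity, proved by Langer, Schlosser and Warnaar \cite{lsw}, states that $\sum_\lambda b^{\rm K}_\lambda P_\lambda(x;q,t)=W^{\rm K}(x)$, where
\[
b^{\rm K}_\lambda=\prod_{\square\in\lambda}\frac{1+\sigma^{\rm arm}\tau^{{\rm leg}+1}}{1-\sigma^{{\rm arm}+1}\tau^{\rm leg}},\qquad
W^{\rm K}(x)=\prod_i\frac{(-\tau x_i;\sigma)_\infty}{(x_i;\sigma)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.
\]

\begin{thm}\label{kawanaka}
For every $N$,
\begin{equation}\label{refkaw}
\sum_\lambda\prod_{i=1}^N(1-u\sigma^{\lambda_i}\tau^{N-i})\,b^{\rm K}_\lambda P_\lambda(x;q,t)
=W^{\rm K}(\sigma x)\prod_{i<j}\frac{1-tx_ix_j}{x_i-x_j}\,\pf\big[A(x_i,x_j)\big],
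\end{equation}
where
\[
A(x,y)=\frac{x-y}{(1-x)(1-y)}\left[\frac{(1+\tau x)(1+\tau y)}{1-xy}-u(1+\tau)\right]+\frac{u^2\tau(x-y)}{1-txy},
\]
and for odd $N$ the border has entries $(1+\tau x_i)/(1-x_i)-u$.
\end{thm}

The right hand side is $W^{\rm K}Z_N/\Phi_N$, with $(\alpha,\beta)=(-1,-\tau)$, $v=-u-\tau$ and $w=\tau(u^2-t)$. For these values \eqref{H} gives $H_m=(u;\tau)_m$.

The proof occupies Sections \ref{ops}--\ref{poles}. We first use difference operators to show that the left hand side is $W^{\rm K}$ times a rational function. We then remove its unwanted poles by a convergence argument at $q,t>1$.

\subsubsection{Difference operators}\label{ops}

We work over $\mathbb Q(\sigma,\tau)$. Put $\eta_i=\sigma^{\lambda_i}\tau^{n-i}$ and
\[
\langle f\rangle_n=\sum_{\ell(\lambda)\leq n}f(\eta_1,\dots,\eta_n)\,b^{\rm K}_\lambda P_\lambda(x_1,\dots,x_n;q,t).
\]
Call a symmetric function $f$ \emph{good} if $Y_n=\langle f\rangle_n/W^{\rm K}$ has the following properties for all $n$:
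\begin{enumerate}[label=\bf\Alph*.]
\item $Y_n$ is rational and is bounded as any $x_i\to\infty$. Its denominator is a product of distinct factors $1-q^ktx_ix_j$ and $1+\sigma^k\tau x_i$, with $k\geq0$.
\item $Y_n(x_1,\dots,x_{n-2},x,\bar x)=Y_{n-2}$ and $Y_n(x_1,\dots,x_{n-1},1)=Y_{n-1}$.
\end{enumerate}
The function $1$ is good, by Kawanaka's identity.

Let $T_S$ multiply $x_i$ by $q$ for each $i\in S$, and consider
\begin{gather*}
D_r=t^{r(r-1)/2}\sum_{|S|=r}\ \prod_{i\in S,\,j\notin S}\zeta(x_j,x_i)\,T_S,\qquad
E_\pm=\sum_ix_i^{\pm1}\prod_{j\neq i}\zeta(x_j,x_i)\,T_{\{i\}},\\
U_0=\sum_ix_i-tE_+,\qquad V_0=\sum_i\bar x_i-E_-,\qquad
U_{k+1}=\frac{[D_1,U_k]}{1-1/q},\qquad V_{k+1}=\frac{[D_1,V_k]}{1-q}.
\end{gather*}
The $D_r$ are Macdonald's operators, and $[D_1,\sum_ix_i^{\pm1}]=(q^{\pm1}-1)E_\pm$.

\begin{lem}\label{preserve}
Acting on $W^{\rm K}Y_n$, the operators $D_r$ and $U_k-q^kV_k$ preserve properties {\bf A} and {\bf B}.
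\end{lem}

\begin{proof}
We have
\[
\frac{T_SW^{\rm K}}{W^{\rm K}}=\prod_{i\in S}\frac{(1-x_i)(1-\sigma x_i)}{(1+\tau x_i)(1+\sigma\tau x_i)}\prod_{i\in S,\,j\notin S}\frac{1-x_ix_j}{1-tx_ix_j}\prod_{\substack{i<j\\ i,j\in S}}\frac{(1-x_ix_j)(1-qx_ix_j)}{(1-tx_ix_j)(1-qtx_ix_j)}.
\]
These denominators differ from those of $T_SY_n$, and poles at $x_i=x_j$ cancel by symmetry. The coefficient $\prod_{j\neq i}\zeta(x_j,x_i)\,T_{\{i\}}W^{\rm K}/W^{\rm K}$ tends to $1/t$ as $x_i\to\infty$ and to $1$ as $x_i\to0$. Hence $U_0$ creates no growth at infinity, and $V_0$ creates no pole at zero. So $D_r$, $U_0$, $V_0$ and their commutators preserve {\bf A}.

Under either specialization in {\bf B}, every term in which $S$ contains a specialized variable vanishes. In the other terms, for each $i\in S$, a specialized variable $y$ contributes the factor $\zeta(y,x_i)(1-x_iy)/(1-tx_iy)$. This factor is $1$ for $y=1$, and its product over $y=x,\bar x$ is also $1$. Thus $D_r$ and $E_\pm$ preserve {\bf B}, as does multiplication by $\sum_i(x_i-\bar x_i)$. Each $U_k-q^kV_k$ is a polynomial in these operators.
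\end{proof}

Since $D_r\langle f\rangle=\langle e_r(\eta_1^2,\eta_2^2,\dots)f\rangle$, the good functions are closed under multiplication by $p_2,p_4,\dots$.

\subsubsection{Action on the summand}

Put $y_i=\eta_i^2$ and $\tilde P_\lambda=P_\lambda/P_\lambda(t^{n-1},\dots,t,1)$. The Pieri rules for $e_1$ and $e_{n-1}$ \cite[VI.6]{mac}, together with their commutators with $D_1$, give
\[
U_0\tilde P_\lambda=\sum_i(1-ty_i)\prod_{j\neq i}\zeta(y_j,y_i)\,\tilde P_{\lambda+\epsilon_i},\qquad
V_0\tilde P_\lambda=t^{1-n}\sum_i(1-y_i)\prod_{j\neq i}\zeta(y_i,y_j)\,\tilde P_{\lambda-\epsilon_i},
\]
where $\epsilon_i$ is the $i$-th unit vector. By the evaluation formula \cite[VI.6]{mac}, the coefficient of $\tilde P_\lambda$ in $\langle1\rangle_n$ is
\[
C_\lambda=\prod_it^{(i-1)\lambda_i}\frac{(-\tau^{n-i+1};\sigma)_{\lambda_i}}{(\sigma\tau^{n-i};\sigma)_{\lambda_i}}
\prod_{i<j}\frac{(\tau^{j-i+1},\sigma\tau^{j-i};\sigma)_{\lambda_i-\lambda_j}}{(\tau^{j-i},\sigma\tau^{j-i-1};\sigma)_{\lambda_i-\lambda_j}},
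\]
so that
\[
\frac{C_{\lambda+\epsilon_i}}{C_\lambda}=\tau^{n-1}\,\frac{1+\tau\eta_i}{1-\sigma\eta_i}\prod_{j\neq i}\frac{(\tau\eta_i-\eta_j)(\sigma\eta_i-\eta_j)}{(\eta_i-\eta_j)(\sigma\eta_i-\tau\eta_j)}.
\]
Define
\[
\chi(z)=(1-z)(1-\tau z/\sigma),\qquad\Xi(z)=\prod_j\frac{(z-\tau\eta_j)(z+\sigma\eta_j/\tau)}{(z-\eta_j)(z+\sigma\eta_j)},
\]
and let $\Xi_i$ be $\Xi$ with the factor $j=i$ omitted. Shifting the summation index $\lambda$, we find
\begin{align*}
U_k\langle f\rangle&=\Big\langle\sum_i\eta_i^{2k}\,\chi(\eta_i)\,\Xi_i(\eta_i)\,f(\dots,\eta_i/\sigma,\dots)\Big\rangle,\\
q^kV_k\langle f\rangle&=\Big\langle\sum_i(\sigma\eta_i)^{2k}\,\chi(-\sigma\eta_i)\,\Xi_i(-\sigma\eta_i)\,f(\dots,\sigma\eta_i,\dots)\Big\rangle.
\end{align*}
There are no boundary terms, because the summands vanish when $\lambda\mp\epsilon_i$ is not a partition.

Now let $f$ lie in $\Gamma=\mathbb Q(\sigma,\tau)[p_1,p_3,\dots]$. Let $f^z$ be obtained from $f$ by the substitution $p_m\mapsto p_m+(\sigma^{-m}-1)z^m$. At $z=\eta_i$ and $z=-\sigma\eta_i$, it takes exactly the two shifted values of $f$ appearing above. The residues of $z^{2k-1}\chi(z)\Xi(z)f^z$ at these points are therefore $\kappa$ and $-\kappa$ times the respective summands, where $\kappa=(1-\tau)(\sigma+\tau)/(\tau+\sigma\tau)$. The only other finite pole is at $z=0$ for $k=0$, with residue $f$. Expanding at $z=\infty$, we obtain
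\begin{equation}\label{res}
\kappa\,(U_k-q^kV_k)\langle f\rangle=\big\langle[z^{-2k}]\,\chi(z)\Xi(z)f^z-\delta_{k,0}f\big\rangle.
\end{equation}

Put $\hat p_m=p_m+1/(\tau^m-1)$, and grade symmetric functions by $\deg\hat p_m=m$. Then
\[
\chi(z)\Xi(z)=\frac\tau\sigma\Big(z^2-\frac qt\Big)\exp\sum_{m\geq1}\xi_m\hat p_mz^{-m},\qquad
\xi_m=\frac{(1-\tau^m)(1-(-\sigma/\tau)^m)}m.
\]
Define operators $J_k$ of degree $2k$ on $\Gamma$ by
\[
J_kf=[z^{-2k}]\exp\Big(\sum_{m\ {\rm odd}}\xi_m\hat p_mz^{-m}\Big)f^z.
\]

\subsubsection{Rationality}

\begin{lem}\label{generate}
Let $\Gamma_d$ be the degree $d$ part of $\Gamma$. For even $d>0$ we have $\Gamma_d=\sum_{k\geq1}J_k\Gamma_{d-2k}$.
\end{lem}

\begin{proof}
Put $\sigma=1+\varepsilon^2$ and $\pi_m=\xi_m\hat p_m/\varepsilon$ for odd $m>0$. Set $\gamma_m=\tau^m-\tau^{-m}$ and $\pi_{-m}=\gamma_m\partial/\partial\pi_m$. In the basis of monomials in the $\pi_m$, for $k\geq1$ we have $J_k=\varepsilon^2Q_k[1]+O(\varepsilon^3)$. Here, for an even function $\omega$,
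\[
Q_k[\omega]=\frac12\sum_{\nu:\ k+\nu\ {\rm odd}}\omega(\nu)\,\pi_{k+\nu}\pi_{k-\nu}.
\]
Rank can only drop under specialization, so it suffices to prove the lemma with $Q_k[1]$ in place of $J_k$.

From $[Q_1[1],\pi_m]=\gamma_m\pi_{m+2}$ we get $[Q_1[1],Q_k[\omega]]=Q_{k+1}[\tilde\omega]$, where
\[
\tilde\omega(\nu)=\gamma_{k+\nu-1}\,\omega(\nu-1)+\gamma_{k-\nu-1}\,\omega(\nu+1).
\]
If $\omega$ is a Laurent polynomial in $\tau^\nu$ with leading term $\tau^{j\nu}$, then $\tilde\omega$ has leading term $\gamma_{k-j-1}\tau^{(j+1)\nu}$. Start from $Q_{k_0}[1]$ with $k_0\geq2$. Then $k-j=k_0$ at every step, so these leading terms never vanish. Hence, for $k\geq2$, the Lie algebra generated by the $Q_l[1]$ with $l\geq1$ contains $Q_k[\omega]$ for every polynomial $\omega$ in $\tau^\nu+\tau^{-\nu}$ of degree at most $k-2$.

The terms of $Q_k[\omega]$ with two positive indices involve only $\lceil k/2\rceil\leq k-1$ values of $|\nu|$, and we can prescribe $\omega$ freely at these. So for any odd $m,m'>0$, the Lie algebra contains $\pi_m\pi_{m'}$ plus terms that do not increase the number of factors in a monomial. For $m=m'=1$ this element is $2Q_1[1]$.

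Every monomial in $\Gamma_d$ has at least two factors. Induction on the number of factors now proves the lemma.
\end{proof}

\begin{lem}\label{good}
For each $N$ and $r\leq N$, some good function agrees with $e_r$ in $N$ variables.
\end{lem}

\begin{proof}
We first show, by induction on $d$, that every homogeneous function of even degree $d$ is good. Those in the ideal generated by $\hat p_2,\hat p_4,\dots$ are good by the induction hypothesis. Let $f\in\Gamma_{d-2k}$ with $k\geq1$. Lemma \ref{preserve} and \eqref{res}, with $k-1$ in place of $k$, produce a good function. It equals $(\tau/\sigma)J_kf$ modulo that ideal and terms of lower even degree. By Lemma \ref{generate}, the induction is complete.

In particular, the elementary symmetric function of degree $2k$ in the alphabet with power sums $\hat p_m$ is good. It equals
\[
\sum_je_j\,c_{2k-j},\qquad c_l=\prod_{i=1}^l(\tau^i-1)^{-1}.
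\]
In $N$ variables, these functions span the same space as $e_0,\dots,e_N$. Otherwise there would be a non-trivial relation $\sum_{j\leq N}\mu_jc_{2k-j}=0$, valid for all large $k$. This is impossible for transcendental $\tau>1$, since $c_{l+1}/c_l\to0$ and so the largest $j$ with $\mu_j\neq0$ dominates.
\end{proof}

\subsubsection{Location of the poles}\label{poles}

Fix $N$ and $u$. By Lemma \ref{good}, there is a good $f$ equal to $\prod_i(1-u\eta_i)$ in $N$ variables, and hence in $n\leq N$ variables. Let $Y_n=\langle f\rangle_n/W^{\rm K}$ for $n\leq N$.

Take $\sigma,\tau>1$ real and algebraically independent. We have
\[
b^{\rm K}_\lambda(\sigma,\tau)=(-\tau/\sigma)^{|\lambda|}\,b^{\rm K}_\lambda(1/\sigma,1/\tau),\qquad P_\lambda(x;q,t)=P_\lambda(x;1/q,1/t).
\]
The number $b^{\rm K}_\lambda(1/\sigma,1/\tau)$ is positive. The coefficients of $P_\lambda(x;1/q,1/t)$ are non-negative, by the tableau formula \cite[VI.7]{mac}. Also $|f(\eta)|\leq{\rm const}\cdot\sigma^{|\lambda|}$. Thus $\langle f\rangle_n$ is majorized by a multiple of Kawanaka's series with parameters $1/\sigma,1/\tau$, evaluated at $\tau|x_i|$. It is therefore holomorphic in the polydisc $|x_i|<1/\tau$.

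The same two relations show that the power series $W^{\rm K}$ sums to
\[
\prod_i\frac{(x_i/\sigma;1/\sigma)_\infty}{(-\tau x_i/\sigma;1/\sigma)_\infty}\prod_{i<j}\frac{(x_ix_j/q;1/q)_\infty}{(tx_ix_j/q;1/q)_\infty},
\]
which is holomorphic and non-zero in this polydisc. So $Y_n$ is holomorphic there.

Every hypersurface $q^ktx_ix_j=1$ or $\sigma^k\tau x_i=-1$ with $k\geq1$ meets the polydisc. Hence only the factors with $k=0$ can occur in property {\bf A}, and these cancel in $\Phi_nY_n$. Together with {\bf B}, this shows that $\Phi Y$ has the same type as $\Phi$ and $Z$, for $n\leq N$. Finally,
\[
\Phi_n(0)Y_n(0)=(u;\tau)_n=H_n=Z_n(0),
\]
by Lemma \ref{geom} at $s=0$. Lemma \ref{types}(i) now gives $\Phi_NY_N=Z_N$, which is \eqref{refkaw}. \qed

\subsection{Other boundaries}

It is natural to try to extend Theorem \ref{kawanaka} to all $\alpha,\beta$. Define $c_\lambda$ by
\[
\sum_\lambda c_\lambda P_\lambda(x;q,t)=\prod_i\frac{(\alpha x_i,\beta x_i;\sigma)_\infty}{(x_i,-x_i;\sigma)_\infty}\prod_{i<j}\frac{(tx_ix_j;q)_\infty}{(x_ix_j;q)_\infty}.
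\]
The product equals $\Phi_N$ at $\sigma=0$, and it equals $W^{\rm K}$ at $(\alpha,\beta)=(-1,-\tau)$.

\begin{prop}\label{rigid}
Let $\alpha,\beta$ be independent of $\sigma$. The ratio
\[
\sum_\lambda\prod_{i=1}^N(1-u\sigma^{\lambda_i}\tau^{N-i})\,c_\lambda P_\lambda\Big/\sum_\lambda c_\lambda P_\lambda
\]
is independent of $\sigma$ for all $N$ if and only if $\{\alpha,\beta\}=\{-1,-\tau\}$ or $\{1,\tau\}$.
\end{prop}

\begin{proof}
Sufficiency follows from Theorem \ref{kawanaka} and the substitution $x\mapsto-x$. For necessity take $N=2$, where $P_{(2)}=x_1^2+x_2^2+\frac{(1+q)(1-t)}{1-qt}x_1x_2$. Expanding to degree two, the coefficient of $-ux_1x_2$ in the ratio is
\[
\frac{(1+q)(1-t)}{(1+\sigma)(1+\sigma\tau)}\left(\frac{\sigma b^2}{1-\sigma}+a\right)-\frac{(1-\tau)b^2}{1-\sigma}-\frac{(1+\tau)(1-t)}{1+\sigma},
\]
with $a,b$ as in \eqref{ab}. The poles at $\sigma=-1/\tau$ and $\sigma=-1$ are absent only if $b^2=(1+\tau)a$ and $2a-b^2=1-t$. These equations force $a=1+\tau$ and $b=\pm(1+\tau)$.
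\end{proof}

\end{document}
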